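# The Consensus Threshold of the Bounded Confidence Model Is Not Universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the bounded confidence model of Deffuant *et al.*, neighbors in a social network move their opinions closer whenever these differ by at most a threshold $\Delta$. Fortunato conjectured in 2004 that, for independent uniform opinions on $[0,1]$, a large population becomes unanimous if $\Delta>1/2$ and does not if $\Delta<1/2$, whatever the network. We disprove this conjecture. For every $\Delta$ in an interval $(\Delta_0,1/2)$, and every fixed confidence factor close enough to $1$, we construct arbitrarily large connected graphs on which all opinions converge to the same value with probability tending to one. The graphs are simple and unweighted, they are chosen before the opinions are drawn, and all peers obey the same rule. The population first sorts itself into a central class and two extreme classes. A small part of the network then breaks the symmetry and brings the extreme classes back, one after the other.

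*Keywords:* Social networks; opinion dynamics; Deffuant model; consensus; universality; separation of time scales.

*MSC2020:* 91D30, 60K35, 60J27.

## 1. Introduction

In the model of Deffuant *et al.* [3], peers hold opinions in $[0,1]$ and meet in pairs along the edges of a graph. Two peers compromise if their opinions differ by at most the *deviation threshold* $\Delta$. Each then keeps a proportion $w$, the *confidence factor*, of its own opinion. A basic problem is to decide when these local compromises end in total consensus.

For uniform initial opinions, simulations show two transitions. Near $\Delta=0.27$ a majority cluster appears [1, 6, 11], but small groups of extremists remain out of its reach. These disappear at $\Delta=1/2$.

Fortunato [4] observed the value $1/2$ on complete graphs, square lattices, Erdős–Rényi graphs and scale-free graphs. He conjectured that it depends neither on the graph nor on $w$: as the population grows, the probability of total consensus should tend to $1$ for $\Delta>1/2$ and to $0$ for $\Delta<1/2$. See also the review [2].

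The rigorous results agree with this picture. Gómez-Serrano, Graham and Le Boudec [6] derived the mean-field equation of the complete graph, and proved total consensus for it when $\Delta>1/2$. Lanchier [9] and Häggström [7] proved that the critical value on $\mathbb Z$ is $1/2$. Häggström and Hirscher [8] obtained weak consensus on $\mathbb Z^d$ for $\Delta>3/4$. In the same range, Lanchier and Li [10] bounded the probability of consensus from below, uniformly over finite connected graphs.

We prove that the conjecture is nevertheless false: on suitable graphs, total consensus occurs with probability tending to one for a fixed $\Delta<1/2$.

**Remark 1.1.** A counterexample must overcome two obstacles.

1. Every extremist has to be reached. Any vertices added for this purpose have random opinions too, and bring extremists of their own.
2. The mean is conserved, so the final opinion is close to $1/2$ and cannot attract opinions near $0$ or $1$. If both extreme groups are pulled in at the same time, the center does not move, and their last members are liable to be left behind.

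Our graph has a large part, the *reservoir*, which quickly splits into three classes that cannot interact. Each extreme class is cohesive, so it can be pulled inward as a whole through one of its members. Small sets of vertices, the *triggers*, do this at very different speeds, and the random opinion of a single vertex decides which class moves first. The motion is slow enough for one further vertex to reach all the extremists inside the triggers.

When the moving class is almost within reach, a chain of cliques of doubling sizes amplifies the pull and completes the merger. This shifts the center toward the absorbed class, which brings its last members within reach. The other class is then treated in the same way.

The graphs are artificial, and the proof needs $1/2-\Delta$ and $1-w$ to be very small constants. We sample edges uniformly, as in [7–10]. The simulations in [4] select a vertex and then a neighbor, which is different on irregular graphs. We prove nothing about lattices, or about the half of the conjecture that concerns $\Delta>1/2$.

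Section 2 states the result and Section 3 defines the graph. Section 4 gives three general estimates. Section 5 describes the formation of the classes, and Section 6 their merger. Appendix A collects probabilistic conventions, and Appendix B contains all proofs.

## 2. The model on a graph, and the main result

Let $G=(V,E)$ be a finite connected simple graph. The initial opinions $X_v$, $v\in V$, are i.i.d. uniform on $[0,1]$. At each step an edge $uv$ is chosen uniformly. If $|X_u-X_v|\le\Delta$, the two opinions become $wX_u+(1-w)X_v$ and $wX_v+(1-w)X_u$. Otherwise nothing changes. There is *total consensus* if all opinions converge to a common limit.

**Theorem 2.1.** *There is $\Delta_0<1/2$ with the following property. For every $\Delta\in(\Delta_0,1/2)$ there is $w_0<1$ such that, for every $w\in(w_0,1)$, there are finite connected simple graphs $G_1,G_2,\dots$, of sizes tending to infinity, with*
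$$\lim_{k\to\infty}\mathbb P(\text{total consensus on }G_k)=1 .$$

From now on we use the opinions $x_v=2X_v-1\in[-1,1]$, and we set
$$\theta=2\Delta=1-\delta,\qquad \mu=1-w .$$
We let each edge *ring* at the times of an independent Poisson process of rate one. This does not affect the event of consensus. Two vertices are *compatible* if their opinions differ by at most $\theta$, and a ring between compatible vertices is a *contact*. A contact moves each opinion by at most $\mu$.

The first assertion below is the convexity property of [6]. The second is a form of the energy argument of [7].

**Proposition 2.2.** *For convex $\varphi$, the sum $\sum_v\varphi(x_v)$ does not increase at a contact. In particular $\sum_vx_v$ is conserved. If $\mu\le1/2$, then with probability at least $1-e^{-|V|}$,*
$$\int_0^\infty\sum_{uv\in E}(x_u-x_v)^2\,1_{\{|x_u-x_v|\le\theta\}}\,dt\le \frac{4|V|}{\mu}.\tag{2.1}$$

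We call the integrand the *dissipation rate*. We shall conclude with the following criterion, whose idea comes from [8, 10].

**Proposition 2.3.** *Suppose that at some time $\max_v|x_v|\le\theta-\varepsilon$ and $|V|^{-1}\sum_v|x_v|<\varepsilon$. Then total consensus follows almost surely.*

## 3. The network

The parameters are chosen in the following order: $\delta$ is smaller than an absolute constant, the integer $\Lambda$ is large in terms of $\delta$, and $\mu$ is small in terms of $\delta$. We then fix an integer $W$ and let $n\to\infty$. Put
$$\gamma=\delta^6,\qquad \ell=\log^2n,\qquad d=n^{0.03}.$$
Roundings are omitted.

### 3.1. The reservoir

The reservoir consists of two cliques $S,H$ and two independent sets $L,L'$. The vertices of $L\cup L'$ are called *followers*.

| Set | Size | Neighbors of each vertex in $S$ | Neighbors of each vertex in $H$ |
|---|---|---|---|
| $S$ | $n^{0.99}$ | all | $n^{0.41}$ |
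| $H$ | $n^{0.6}$ | $n^{0.8}$ | all |
| $L$ | $n$ | $n^{0.8}$ | $n^{0.1}$ |
| $L'$ | $\delta^2n$ | $n^{0.02}$ | $n^{0.01}$ |

Each follower chooses its neighbors in $H$ uniformly and independently. Every other family of edges between two sets, here and below, is spread evenly: the degrees on the receiving side differ by at most one.

Thus a vertex of $S$ has $n^{0.81}$ neighbors in $L$ and at most $n^{0.03}$ in $L'$. With high probability, every vertex of $H$ has at most $2n^{0.5}$ neighbors in $L$ and $n^{0.41}$ in $L'$.

### 3.2. The chains and the probe

Choose distinct *hubs* $h_1,\dots,h_W$ uniformly in $H$. Chain $j$ consists of an independent set $F_j$, its *trigger*, and of cliques $Q_{j,1},Q_{j,2},\dots$, its *cells*, with
$$|F_j|=\Lambda^{W-j}n^{0.1},\qquad |Q_{j,g}|=2^{g-1}|F_j|/d .$$
The chain ends at the first cell with $d\,|Q_{j,g}|\ge|L'|$. There is one more vertex $z$, the *probe*. The remaining edges are as follows.

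- Each vertex of $Q_{j,g}$ has $1000d$ neighbors in $S$, $d$ in $L'$, and $d$ in $Q_{j,g-1}$, where $Q_{j,0}=F_j$.
- Each vertex of $F_j$ is joined to $h_j$ and to $z$. With its one neighbor in $Q_{j,1}$, it has degree three.
- The probe has $n^{0.1+100\mu}$ neighbors in $S$.

The graph is connected, and all but $o(n)$ of its vertices are followers. It is random, but independent of the opinions and of the clocks. A good realization is fixed at the end.

### 3.3. Conventions

The constants $C$, and those in $O(\cdot)$, are absolute. The constants $C_\delta$ depend on $\delta$, and $C_*$ on all parameters except $n$. The notation $\tilde O(\cdot)$ hides $C_*$ and powers of $\log n$. All statements below hold with probability $1-o(1)$, simultaneously for all vertices and times $t\le n^2$ concerned.

## 4. Followers and cliques

The first lemma says that a vertex follows a group of neighbors that supplies almost all of its contacts.

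**Lemma 4.1.** *Let $D\ge n^{0.009}$, and let some neighbors of $v$ be designated, predictably, as its guides. Suppose that throughout a time interval:*

- *$v$ has at least $D$ guides, all compatible with $v$ and with opinions in an interval $I$;*
- *its other contacts come from a predictable set of at most $Dn^{-0.005}$ neighbors.*

*Then $\operatorname{dist}(x_v,I)$ never exceeds its initial value by more than $C\mu$, and it is at most $C\mu$ after time $\ell/D$.*

A clique is *tight* if all its opinions are within $C\mu$ of their mean. In the next two lemmas, $A$ is a clique with $|A|\ge n^{0.05}$, and $n^{0.01}\le D\le n^{-0.03}|A|$.

**Lemma 4.2.** *Suppose that throughout a time interval the vertices of $A$ are mutually compatible, and each has at most $D$ compatible neighbors outside $A$. Then, after time $2\ell/|A|$, the clique is tight and its empirical variance is at most $CD/|A|$. If the variance is initially at most $n^{-0.03}$, no opinion moves away from the mean by more than $C\mu$ in the meantime.*

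An inward drift from outside removes every extremist from a clique.

**Lemma 4.3.** *Suppose that each vertex of $A$ has at most $D$ neighbors outside $A$. Suppose that, for a time $3\ell/D$, these neighbors give every vertex with $|x|\ge0.1$ a drift toward $0$ of at least $\mu D/C$. Then all opinions of $A$ lie in $[-0.4,0.4]$ at the end of this time. From then on $A$ is tight, with variance at most $CD/|A|$.*

## 5. Formation of three classes

Let $c(t)$ be the mean opinion of $S$, and let $t_1=2\ell n^{-0.81}$. A vertex of $H\cup L\cup L'$ is *captured* from the first time $t\ge t_1$ at which $|x|\le0.9$. Let $\Gamma_0$ consist of $S$ and the captured vertices. Let $\Gamma_+$ and $\Gamma_-$ consist of the other vertices of the reservoir, according to their sign.

A follower is *moderate* if $|x(0)|\le\theta-5\delta^2$, and *extreme* if $|x(0)|\ge\theta+5\delta^2$.

The proof of Proposition 5.1 produces fixed sets $T_\pm\subset H\cap\Gamma_\pm$, whose mean opinions we denote by $b_\pm(t)$. The cliques $S,T_+,T_-$ are the *cores* of the classes $\Gamma_0,\Gamma_+,\Gamma_-$. The reservoir is *sorted* if each of its opinions is within $\gamma$ of the mean of the corresponding core. The *gaps* are
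$$\xi_+=b_+-c-\theta,\qquad \xi_-=c-b_--\theta .$$

**Proposition 5.1.**

1. *From time $t_1$ on, $S$ is tight, and $|c|\le4\delta^2$ up to time $n^{0.8}$.*
2. *Moderate followers are captured by time $n^{-0.01}$. Extreme followers are not captured by time $n^{0.8}$.*
3. *We have $|T_\pm|=(\delta/2+O(\gamma))|H|$. For every follower, a proportion $(1+o(1))|T_\pm|/|H|$ of its neighbors in $H$ lies in $T_\pm$.*
4. *During $[n^{-0.01},n^{0.8}]$, the sets $T_\pm$ are tight and $b_\pm=\pm(1-\delta/2)+O(\delta^2)$. At time $n^{0.8}$ the reservoir is sorted.*
5. *Every hub belongs to $T_+\cup T_-$ or is captured by time $n^{-0.01}$.*

*Moreover, both $T_+$ and $T_-$ contain a hub with probability at least $1-2(1-\delta/3)^W-o(1)$.*

The classes stay concentrated while the chains pull on them.

**Lemma 5.2.** *Suppose that, at some time after $n^{-0.01}$, a class has a tight core, diameter $O(\delta)$, and at most $2\delta^2$ times as many members in $L'$ as in $L$. As long as it has no contact with the rest of the reservoir, its opinions stay within $O(\delta^3)$ of their initial range for a time $n^{-0.006}$, and thereafter within $C\mu$ of the mean of its core.*

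## 6. Convergence to total consensus

### 6.1. Chains, triggers and probe

Let $q_{j,g}$ be the mean opinion of $Q_{j,g}$. Let $c_-(t)$ and $c_+(t)$ be the minimum and maximum of $c$ over $[\max(t_1,t-n^{-0.005}),t]$. For $v\in F_j$ let $v'$ be its neighbor in $Q_{j,1}$, and set
$$f_j=\frac1{|F_j|}\sum_{v\in F_j}(x_v-x_{v'})\,1_{\{|x_v-x_{v'}|\le\theta\}} .$$
The next three lemmas hold for $t\ge n^{-0.005}$, as long as $|c|\le\delta$. Section B.10 shows that this last bound never fails.

**Lemma 6.1.** *All cells are tight, and*
$$c_--\delta/500-900^{-g}\le q_{j,g}\le c_++\delta/500+900^{-g}.$$

Fix $g_0=g_0(\delta)$ with $900^{-g_0}\le\delta/500$. The cells with $g\ge g_0$ are the *upper cells*. They cannot touch a sorted extreme class whose gap is at least $\delta/10$. The rest of chain $j$ is its *lower part*, and has at most $C_\delta|F_j|$ edges to $H\cup L'$.

**Lemma 6.2.** *We have $|x_z|\le0.2$. In each unit time interval, $x_z$ is within $C\mu$ of $[c_-,c_+]$ except for a time $o(1)$.*

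*Let $u\ge0.9$. Suppose that for a time $n^{0.85}$ all opinions outside the triggers are at most $u$, and that one of the following holds throughout:*

- *a tenth of some trigger has opinions in $[0.15,0.65]$;*
- *all opinions are at most $c_-+\theta-\delta/10$.*

*Then all opinions are at most $u$ at the end of this time.*

**Lemma 6.3.** *There is $t_0\le C_*$ such that the following hold for $t\ge t_0$.*

1. *If $x_{h_j}\ge1-4\delta$ throughout $[n^{-0.005},t]$, then a tenth of $F_j$ has opinions in $[0.15,0.65]$, and $f_j\ge0.02$, and $q_{j,g}\ge c_--\delta/500$ for all $g$.*
2. *If $c$ and $x_{h_j}$ are $O(\delta^2)$ throughout $[n^{-0.005},t]$, then $|q_{j,g}|\le\delta/20$ for all $g$.*

### 6.2. Absorption of one class

**Proposition 6.4.** *Let $h_j\in T_+$. Consider a stopping time $s$ of one of two kinds:*

- *$s=n^{0.8}$, and all hubs $h_i$ with $i<j$ are captured;*
- *$n^{0.8}\le s\le C_*n$, the reservoir is sorted, $\Gamma_-$ is empty, $\Gamma_+$ has the same members as at time $n^{0.8}$, $\delta/3\le\xi_+\le2\delta$, and $x_{h_j}\ge1-4\delta$ has held since time $n^{-0.005}$.*

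*Then, at some time $s'\le s+C_*n$, the reservoir is sorted, $\Gamma_+$ is empty, $\Gamma_-$ has not lost any member, and*
$$c(s')=c(s)+\delta/2+O(\delta^2),\qquad \max_{v\in V}x_v(s')\le c(s)+\theta+\delta/4 .$$
*The opinions of $\Gamma_-$ move by $O(\delta^2)$ during $[s,s']$. Finally, $s'\ge s+n^{0.85}$, and $c=c(s)+O(\delta^2)$ during $[s,s+n^{0.85}]$.*

All these statements have mirror images under $x\mapsto-x$. Theorem 2.1 follows by applying Proposition 6.4 once on each side.

## Appendix A. Probabilistic conventions

We use the standard exponential inequality for martingales with bounded jumps [5], in continuous time. If the jumps are at most $a$ in absolute value, then the probability of reaching $\lambda$ while the predictable quadratic variation is at most $\sigma^2$ is at most $\exp(-\lambda^2/(2\sigma^2+2a\lambda))$. With union bounds over vertices and over a polynomial grid of times, this gives two facts.

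*Counting rings.* A predictable set of edges whose size has time integral at most $m$ rings at most $2m+\ell$ times.

*Drift arguments.* Consider the average over a set $A$ of a Lipschitz function of the opinions, and the contribution of at most $D|A|$ edges to its evolution. On every interval of length $T$, this contribution differs from the integral of its drift by
$$\tilde O\big(\sqrt{DT/|A|}+1/|A|\big).\tag{A.1}$$
The sets $A$ below have size at least $n^{0.05}$. Their averages therefore obey, up to $o(1)$, the barriers and the comparison principle of their drift inequalities. For an upper bound on the average of a convex function, the contacts inside $A$ may be ignored.

Several bounds are used while they are being proved. This always means that we stop the process when one of them first fails, and prove strictly better bounds up to that time.

Finally, the initial empirical distribution function of any fixed set of $m$ vertices is within $\log n/\sqrt m$ of the uniform one. We use this for the sets and neighborhoods of Section 3.

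## Appendix B. Proofs

### B.1. Proof of Propositions 2.2 and 2.3

The convexity assertion is Jensen's inequality. A contact with difference $a$ lowers $\sum x_v^2$ by $2\mu(1-\mu)a^2\in[\mu a^2,1]$. Let $J_t\le|V|$ be the total decrease, and $I_t$ the integral in (2.1) up to time $t$. Then $\exp(\mu I_t/2-J_t)$ is a supermartingale, which gives (2.1).

On a finite graph, almost surely all opinions converge, and the limits at two adjacent vertices are equal or differ by at least $\theta$ [10, Section 3]. The hypotheses of Proposition 2.3 pass to the limit by convexity. So some limit $x$ has $|x|<\varepsilon$, and differs from every other limit by less than $\theta$. By connectedness, all limits equal $x$. ∎

### B.2. Proof of Lemma 4.1

Except with probability $n^{-10}$, every subinterval of length $\ell/D$ contains at least $\ell/2$ contacts with guides and at most $C$ other contacts. Indeed, the latter are dominated by a Poisson variable of mean $\ell n^{-0.005}$. A contact with a guide multiplies $\operatorname{dist}(x_v,I)$ by at most $1-\mu$. Any other contact adds at most $\mu$. ∎

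### B.3. Proof of Lemma 4.2

Let $Z$ be the sum of the squared deviations from the mean of $A$. The squared differences over all pairs in $A$ add up to $|A|Z$. An outside contact increases $Z$ by at most $5\mu$. Hence $\exp\big(Z+\mu|A|\int(Z/2-CD)\big)$ is a supermartingale, and for all $s<t$,
$$Z(t)+\mu|A|\int_s^t(Z/2-CD)\le Z(s)+\ell .$$
So $Z$ never exceeds its initial value by more than $CD$, and $Z\le CD$ after time $\ell/|A|$.

Once the variance is $O(n^{-0.03})$, all but a proportion $O(n^{-0.01})$ of $A$ is within $n^{-0.01}$ of the mean. The mean moves by $o(1)$ in time $O(\ell/|A|)$. Lemma 4.1, with these vertices as guides, completes the proof. ∎

### B.4. Proof of Lemma 4.3

The average $m$ of $(|x|-0.1)_+^2$ has drift at most $\mu D(-m/C+C\mu)$. So after time $\ell/(2D)$, at least half of the opinions lie in $[-0.15,0.15]$. For $0\le i\le1001$, put
$$a_i=0.2+3\mu i,\qquad \Psi_i=\sum_{v\in A}(|x_v|-a_i)_+,\qquad N_i=\#\{v\in A:\big||x_v|-a_i\big|\le\mu\}.$$
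A contact between a vertex counted in $N_{i+1}$ and an opinion in $[-0.15,0.15]$ lowers $\Psi_i$ by at least $\mu/20$. Hence the drift of $\Psi_i$ is at most
$$-\mu D\Psi_i/C+C\mu DN_i-\mu|A|N_{i+1}/C .$$
Let $\Psi=\sum_{i=0}^{1000}n^{0.02i}\Psi_i$. Since $D\le n^{-0.03}|A|$, each positive term with $i\ge1$ is dominated by the preceding negative one. So $\Psi$ has drift at most $\mu D(-\Psi/C+C|A|)$, and its expectation is at most $C|A|$ after a further time $\ell/D$.

Now apply Markov's inequality on a grid of mesh $n^{-5}$. With high probability no step of this grid contains two rings. It follows that all opinions lie in $[-0.4,0.4]$ during the remaining time. Lemma 4.2 then applies. It keeps applying afterwards, because the vertices of a tight clique are mutually compatible. ∎

### B.5. Proof of Proposition 5.1

Put
$$t_2=n^{-0.806},\quad t_3=\ell^2n^{-0.6},\quad t_4=\ell^2n^{-0.1},\quad \eta=n^{-0.02},\quad \eta_1=n^{-0.001}.$$

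**Step 1. Most of $S$ gathers near $0$.** We claim that, for every $\varepsilon>0$ and $\mu$ small enough, the average of $x^2$ over $S$ falls below $\varepsilon$ by time $\log n/|S|$. Only $o(|S|)$ outside contacts occur by then.

Use the time $\tau=\mu|S|t$, and let $\tau_0$ be a small absolute constant. Write $x_v(\tau)=x_v(0)+\int_0^\tau a_v+e_v(\tau)$, where $a_v$ is the drift due to $S$. The average of $e_v^2$ is $O(\mu)$ for $\tau\le\tau_0$. Since $|a_v|\le1$ and the initial distribution is nearly uniform,
$$a_v(\tau)=-\tfrac14x_v(0)\big(2-|x_v(0)|\big)+O\big(\tau_0+\delta+\mu^{1/3}+|e_v(\tau)|\big).$$
Take $\delta<\tau_0/8$. At time $\tau_0$, for every $p\le1/2$, the $p|S|$ largest opinions then have sum at most
$$|S|\big[(1-\tau_0/8)\,p(1-p)+O(\mu^{1/3})\big].\tag{B.1}$$
The mirror bound holds for the smallest opinions. Contacts inside $S$ preserve both bounds. By the proof of (2.1), applied to $S$ alone, the dissipation rate inside $S$ is $o(|S|^2)$ at some later time before $\log n/|S|$.

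Consider any weak limit of the empirical distributions at such times, as $n\to\infty$ and then $\mu\to0$. It has mean $0$, the points of its support are at least $\theta$ apart, and it satisfies (B.1) without the error term.

Suppose that its support has a gap, say with mass $p\le1/2$ above it. The means above and below the gap then differ by at most $1-\tau_0/8<\theta$, which is impossible. So the limit is the point mass at $0$, and the claim follows.

**Step 2. All of $S$ gathers near $0$.** Up to time $t_2$, only a proportion $O(n^{-0.006})$ of the neighbors in $L$ of any vertex of $S$ has rung. The outside drift of a vertex of $S$ at $x$ is therefore
$$\mu n^{0.81}\big(\psi(x)+O(n^{-0.006})\big),\qquad \psi(x)=-\tfrac14\operatorname{sgn}(x)\big(\theta^2-(1-|x|)^2\big)_+ .$$
By Lemma 4.3, from time $t_1$ on $S$ is tight, with variance $O(n^{-0.18})$.

Let $m$ be the average of $(|x|-0.3)_+$ over $S$, and let $\beta$ be the proportion of $S$ with $\delta<|x|\le0.4$. Note that $\psi=0$ on $[-\delta,\delta]$, and that $\psi$ points inward elsewhere. So both $m+c$ and $m-c$ have drift at most $C\mu n^{0.81}(\beta+n^{-0.006})$.

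By Step 1 we may start from $m+|c|\le\gamma/4$. While $m+|c|\le\gamma/2$, the opinions in $[-0.4,0.4]$ form most of $S$ and have mean $O(\gamma)$. The dissipation rate is then at least $\beta\delta^2|S|^2/8$, and (2.1) gives $\int\beta\,dt\le C_*n^{-0.98}$. Hence $m+|c|\le\gamma/3$ up to time $t_2$.

Put $y=c(t_1)$. During $[t_1,t_2]$ all of $S$ lies where $\psi=0$, so
$$|y|\le\gamma/3,\qquad c=y+O(n^{-0.002})\ \text{ on }[t_1,t_2].\tag{B.2}$$

By Lemma 4.1, captured vertices follow $S$ as long as $|c|\le\delta$. The same lemma shows that moderate followers are captured by time $n^{-0.01}$, as long as $|c|\le4\delta^2$.

In the remaining steps we work under the bounds
$$|c-y|\le2\eta_1\ \text{ on }[t_1,t_4],\qquad |c|\le4\delta^2,\qquad |b_\pm|\ge\theta+\delta/3\ \text{ after }t_3 .\tag{B.3}$$
They are improved in Steps 6 and 8.

**Step 3. Bad rings and attempts.** A vertex of $S$, or a captured vertex of $H$, is *settled* if it is within $\eta$ of $c$, and *unsettled* otherwise. Apply (2.1) to the edges inside $S$, and then to those between $S$ and $H$. This gives
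$$\int_{t_1}\sum_{v\in S}(x_v-c)^2\,dt\le C_*n^{0.01},\qquad \int_{t_1}\sum_{v\in H\cap\Gamma_0}(x_v-c)^2\,dt\le C_*n^{0.2}.$$
A ring is *bad* if it joins an unsettled vertex to a vertex of $H\cup L\cup L'$. Multiplying by $\eta^{-2}$ and by the degrees, we find $\tilde O(n^{0.86})$ bad rings in all. Among them, $\tilde O(n^{0.65})$ involve $L'$, and $\tilde O(n^{0.46})$ join $S$ to $H$.

An uncaptured vertex starts an *attempt* when it has a contact with an opinion within $\mu/10$ of $c$. This contact brings it within $\theta-\mu/2$ of $c$. The attempt ends at capture, at a ring with an unsettled vertex of $S$, or when the distance to $c$ exceeds $\theta-\mu/10$.

During an attempt, each ring with a settled vertex of $S$ moves the vertex toward $c$ by at least $\mu/2$. In the time of $\ell$ such rings it has at most $C$ other contacts, and each moves it outward by at most $\mu(1-|x|)$. Consequently:

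(∗) *If $c$ oscillates by $o(1)$ over times $\ell n^{-0.8}$, then every attempt in $H\cup L$ ends within such a time, by capture or by a bad ring with $S$.*

**Step 4. The cores $T_\pm$.** We treat the positive side. Vertices of $H\cup L$ with $|x(t_1)|\le\theta-\gamma$ are captured within time $\ell n^{-0.8}$.

Let $U$ start as $\{v\in H:x_v(t_1)>\theta-\gamma\}$. Remove a vertex from $U$ at its first contact with a vertex of $S\cup H$ that is neither in $U$ nor pending. A removed vertex becomes *pending* if that partner was not within $\mu/10$ of $c$, or if the resulting attempt ends without capture.

Any other vertex of $H$, apart from those in the mirror construction, is within $\mu/10$ of $c$ outside certain intervals of length $\ell n^{-0.8}$. These intervals follow $t_1$, its removal, and its rings other than those with settled vertices of $S$. Up to time $t_3$ there are $\tilde O(n^{0.6})$ such intervals in all. They contain $\tilde O(n^{0.4})$ rings of the vertices concerned inside $H$. With Step 3, this shows that at most $n^{0.47}$ vertices become pending.

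Up to time $t_3$, the set $U$ has $\tilde O(n^{0.5})$ contacts with pending vertices and followers, and no edge from a hub to a trigger rings.

The sum $\sum_U(\theta+2\gamma-x)_+$ is initially $O(\gamma^2|H|)$, and contacts inside $U$ do not increase it. A removal that starts an attempt lowers it by at least $\gamma$. So there are $O(\gamma|H|)$ removals. Hence $|U|=(\delta/2+O(\gamma))|H|$, and the mean of $U$ is $1-\delta/2+O(\delta^2)$.

Removals do not increase the sum of squared deviations. So the proof of Lemma 4.2 applies to $U$, which is tight during $[t_3/2,t_3]$. Set $T_+=U(t_3)$, and define $T_-$ in the same way.

By time $t_3$, at most $C$ of the edges from any follower to $H$ have rung. Given the past, the other endpoints in $H$ are still uniformly distributed, and so are the hubs. This proves assertions 3 and 5 and the last sentence of the proposition. It also shows that each follower has at most $C$ pending neighbors. Under (B.3), Lemma 4.2 keeps $T_\pm$ tight.

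**Step 5. Lifting.** Call a vertex *lifted* once it satisfies $|x|\ge\theta+\delta/4$ after time $t_3$. Apply Lemma 4.1 with the neighbors in $T_\pm$ as guides. An uncaptured vertex is lifted during any interval in which it has no attempt and no bad ring, provided the interval has length
$$C_\delta\ell n^{-0.6},\qquad C_\delta\ell n^{-0.1},\qquad C_\delta\ell n^{-0.01}\tag{B.4}$$
for $H$, $L$, $L'$ respectively. Afterwards it stays beyond $\theta+\delta/5$.

The same lemma shows that extreme followers make no attempt, and neither do vertices of $L$ with $|x(0)|\ge\theta+\gamma$. This gives assertion 2. By (∗), all but $o(n)$ vertices of $L$ are captured or lifted by time $t_4$.

**Step 6. The center does not move before $t_4$.** Let $y^*$ be the running maximum of $c$ since $t_1$. Suppose that, at some time $t\le t_4$, we have $y^*\ge y+\eta_1$ and $c\ge y^*-\eta$. By (B.2), $t>t_2$. We show that $c$ has a strong downward drift.

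Put $a=y^*-\theta+2\eta$ and
$$k(x)=(x-y^*)\,1_{[a,a+2\theta]}(x),\qquad \chi(x)=x-y^*-k(x).$$
A proportion $O(n^{-0.14})$ of $S$ is unsettled. So the drift of $c$ is at most
$$\mu n^{-0.19}\Big(\sum_{v\in L}k(x_v)+O(n\eta)\Big).$$
At time $0$ the sum is $O(n\eta)$, because $[a,a+2\theta]\subset[-1,1]$. By conservation, $\sum_Lx_v$ has changed by $O(n^{0.99})$. It remains to bound from below the change of $\sum_L\chi(x_v)$, which we do contact by contact.

*Contacts with settled vertices.* The partner lies in $[a,y^*+\eta]$. An opinion above $a+2\theta$ is not compatible with it. An opinion in $[a,a+2\theta]$ stays there, and a lower one moves up. As $\chi$ is nondecreasing, no such contact lowers $\chi$.

Moreover, at least $n^{0.993}/C$ vertices of $L$ start in $[a-\eta_1/2,a)$ and have their first ring in $[t_1,t_2]$, with a settled vertex of $S$. By (B.2) this ring is a contact. It moves the vertex above $a$, and raises $\chi$ by at least $1/2$.

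*Contacts with $T_\pm$ after $t_3$, for a follower farther than $\theta-\eta$ from $c$.* A positive follower ends above $a+2\theta$, since a move toward $T_+$ from near this point has size at least $\mu\delta/5$. A negative follower stays below $a$. In both cases the change of $\chi$ is at least the change of $x$.

The changes of $x$ over all contacts between $L$ and $T_\pm$ add up to $\tilde O(n^{0.97})$. Indeed, $T_\pm$ has at most $n^{0.6}$ vertices, and has $\tilde O(n^{0.97})$ contacts with other vertices outside $L$ by time $t_4$.

*All other contacts.* There are $\tilde O(n^{0.99})$ of them, and each changes $\chi$ by $O(1)$. They are:

- the contacts before $t_1$, and the bad rings;
- the contacts with $H$ before $t_3$, and those with pending vertices;
- the contacts with $T_\pm$ of followers at distance between $\delta/5$ and $\theta-\eta$ from $c$.

For the last kind, (2.1) and Step 3 bound the time integral of the number of such followers by $C_*n^{0.2}$.

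Altogether $\sum_Lk(x_v)\le-n^{0.993}/C$, and the drift of $c$ is at most $-\mu n^{0.803}/C$. By (A.1), $c$ cannot climb a distance $\eta/2$ against this drift. So $y^*\le y+\eta_1+\eta$. With the mirror argument, this improves the first bound in (B.3).

**Step 7. Every vertex joins a class.** After $t_4$, the vertices of $L$ compatible with $S$ are, up to $o(n)$, those captured by time $t_4$. A drift argument shows that $c$ is within $o(1)$ of their mean.

Apart from $o(n)$, the sum of the opinions of $S$ and of the captured vertices of $H\cup L$ changes only through the edges to $L'$, to the chains and to $z$. There are at most $2\delta^2n^{1.02}$ such edges. So in any time $T$, the level $c$ moves by at most $3\delta^2\mu n^{0.02}T+o(1)$.

Thus (∗) remains valid. A vertex of $L'$ in an attempt moves inward by at least $\mu/2$ at rate $n^{0.02}$, which is much faster than $c$ moves. So each of its attempts lasts $O(\ell n^{-0.02})$, and ends by capture or by a bad ring with conditional probability at least $1/2$.

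Hence a vertex with $m$ bad rings makes $O(m+\ell)$ attempts. By Step 3 and (B.4), every vertex is captured or lifted by time $\tilde O(n^{0.76})$. The classes then have no further contact, and Lemma 5.2 shows that the reservoir is sorted at time $n^{0.8}$.

**Step 8. The levels.** Let $Y$ consist of the positive uncaptured vertices of $H\cup L$ at time $t_3$, and of the positive nonmoderate vertices of $L'$. Only $O(\delta^4n)$ members of $Y$ ever make an attempt, so there are $O(\delta^4n)$ attempts in $Y$.

The sum $\sum_Y\max(x_v,0.9)$ is preserved by contacts between uncaptured members of $Y$, and changes by $O(1)$ per attempt. Only $o(n)$ other contacts affect it up to time $n^{0.8}$, namely:

- the bad rings;
- $\tilde O(n^{0.99})$ contacts with followers on their way to the center;
- $\tilde O(n^{0.99})$ contacts of unlifted vertices of $H$ with captured followers, or of unlifted vertices of $L'$ with cells, by Step 7 and (B.4);
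- the contacts of lifted vertices with the chains. There are $\tilde O(n^{0.995})$ of these before time $n^{-0.005}$. After it they involve only lower parts, by Lemma 6.1, and number $\tilde O(n^{0.9})$.

So this sum changes by $O(\delta^4n)$. Apart from the extreme vertices of $L$, the set $Y$ has $O(\delta^2n)$ members, and all but $O(\delta^4n)$ of them move by $O(\delta)$. The mean of the positive extreme vertices of $L$ therefore stays at $1-\delta/2+O(\delta^2)$.

By assertion 3, these vertices give $b_+$ a drift toward their mean. The other vertices of $Y\cap L$ shift the equilibrium by $O(\delta^2)$. The pull of the pending vertices, of $L'$ and of the triggers is of smaller order. The vertices of $L$ on their way to the center have $o(|H|)$ contacts with $T_+$. Hence $b_+=1-\delta/2+O(\delta^2)$, and similarly for $b_-$.

Finally, since $t_4$ the sum of the opinions in $L'$ has changed by at most $2\delta^2n$, and the sum over the lifted vertices of $L$ by $O(\delta^3n)$. Conservation gives $|c|\le3\delta^2$. This improves the other two bounds in (B.3), and completes the proof. ∎

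### B.6. Proof of Lemma 5.2

The core stays tight by Lemma 4.2. The members of the class in $L$ have asymptotically equal numbers of neighbors in the core, and they supply all but a proportion $o(1)$ of its outside contacts. The core relaxes polynomially faster than they move. So, after a negligible time, the mean of the core stays within $C\mu$ of their mean.

Cut time into periods of length $n^{-0.007}$. Let $\rho$ be the diameter of the class at the start of a period, and let $\omega$ be the oscillation of the mean of the core during that period. By Lemma 4.1, each member moves by at most $\rho+\omega+C\mu$, and the final diameter is at most $\omega+C\mu$.

The chains and the probe have at most $C_*n$ edges to the reservoir, so the sum of the opinions of the class changes by $o(n)$ during the period. The class has $o(n)$ members outside $L\cup L'$. Hence
$$\omega\le2\delta^2(\rho+\omega)+C\mu .$$
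So $\rho$ is replaced by at most $3\delta^2\rho+C\mu$ in each period, and the lemma follows. ∎

### B.7. Proof of Lemma 6.1

During $[n^{-0.05},n^{-0.025}]$, almost all neighbors in $L'$ of a vertex of a cell still hold their initial opinions. We check the inward drift required by Lemma 4.3.

If $0.1\le|x|\le\theta-2\delta$, the inward drift due to $S$ is at least $90\mu d$, while the other neighbors outside the cell contribute at most $4\mu d$. If $|x|>\theta-2\delta$, the inward drift due to $L'$ is at least $\mu d/5$, while the outward drift is $O(\delta\mu d)$. So all cells become tight, with opinions in $[-0.4,0.4]$.

The drift of $q_g=q_{j,g}$, divided by $\mu d$, is then
$$1000(c-q_g)+p_g+(q_{g-1}-q_g)+2(q_{g+1}-q_g)+O(\mu).\tag{B.5}$$
Here $p_g$ is the average pull of the edges to $L'$. For $g=1$ the third term is replaced by $f_j\in[-1,1]$. For the last cell the fourth term is absent.

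The moderate followers are within $C\mu$ of $[c_-,c_+]$. The other followers contribute at most $1.1\delta$ to $|p_g|$. So the stated bounds are strict barriers for (B.5), and the system enters them in time $C_*/d$. ∎

### B.8. Proof of Lemma 6.2

Almost all trigger vertices hold their initial opinions up to time $n^{-0.09}$. By then they have pulled $x_z$ into $[-0.9,0.9]$.

Let $D=n^{0.1+100\mu}$. In an interval of length $\ell/D$, the number of rings between $z$ and the triggers has mean $\tilde O(n^{-100\mu})$. It never exceeds $0.1/\mu$. In each unit time interval, it is zero for all but a proportion $o(1)$ of such intervals. The proof of Lemma 4.1, with the neighbors in $S$ as guides, gives the first two assertions.

Let $v$ be a trigger vertex with $x_v>u$. All its neighbors are below $u$. So $x_v$ cannot increase, and cannot come back above $u$ once it is below. Each contact with $z$ lowers it by at least $\mu/2$. It thus suffices to find $2/\mu$ such contacts. Under the second hypothesis $v$ and $z$ are compatible most of the time, and we are done.

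Under the first hypothesis, start from a time when $|x_z|\le2\delta$. Suppose that the next $\lceil40\delta/\mu\rceil$ rings of $z$ are with opinions in $[0.15,0.65]$, and that the following one is with $v$. Then $x_z\ge2\delta$ at that ring, which is therefore a contact.

This event has conditional probability at least $n^{-4000\delta-100\mu}/(C_*D)$. There are at least $n^{0.85}D/(C_*\ell)$ successive trials. For small $\delta$ and $\mu$, at least $2/\mu$ of them succeed, for every $v$. ∎

### B.9. Proof of Lemma 6.3

Each trigger vertex has at most $C$ rings before time $n^{-0.005}$. Afterwards all opinions in the cells lie in $[-0.003,0.003]$, by Lemma 6.1.

*Assertion 1.* The vertices of $F_j$ starting above $-1+4\delta$ stay above $-1+3\delta$. When negative, they are compatible with $z$ for all but a time $o(1)$ per unit interval. So their average of $(x+0.003)_-$ is at most $e^{-\mu t}+o(1)$.

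Let $m$ be the average of $\operatorname{dist}(x,[0.2,0.6])^2$ over the vertices of $F_j$ starting in $[0.2,0.6]$. These form a proportion $0.2+o(1)$ of $F_j$. On $[0.1,0.9]$ the drift of such a vertex is $\mu(1-3x)$ up to an error $0.01\mu$, except when $z$ is away from $[c_-,c_+]$. So $m$ has drift at most $C\mu(m+\mu)$ up to a negligible error, and $m=O(\mu)$ until time $20/\mu$.

For $t\ge10/\mu$, and as long as $m=O(\mu)$, these bounds give $f_j\ge0.02$. Then (B.5) gives $q_{j,g}\ge c_--\delta/500$ for all $g$, and $q_{j,1}\ge10^{-5}$.

Since $\delta$ is much smaller than $10^{-5}$, every opinion above $-1+3\delta$ and outside $[0.2,0.6]$ now has a drift of at least $\mu/C$ toward this interval. Indeed, below $\delta$ it is pulled up by its cell or by $z$. Between $\delta$ and $0.2$ it is compatible with the hub. Above $0.6$ it is compatible with its cell, whose pull exceeds that of the hub. So $m$ has drift at most $-\mu m/C+C\mu^2$, and the bound $m=O(\mu)$ persists.

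*Assertion 2.* The vertices of $F_j$ starting in $[-1+4\delta,1-4\delta]$ remain compatible with the hub. Let $m$ be their average of $|x|$, and let $q=\max_g|q_{j,g}|$. Then $m$ has drift at most $\mu(-m+q+O(\delta^2))$, and $|f_j|\le m+q+5\delta$. By (B.5), $\max(m/2,q)$ decreases as long as it exceeds $\delta/100$. ∎

### B.10. Proof of Proposition 6.4

At time $n^{0.8}$, the sums $\sum_v(x_v)_+$ and $\sum_v(x_v)_-$ are at most $(\delta/2+O(\delta^2))n$, and they never increase. The drift of $c$ due to $L$ therefore keeps $|c|\le0.6\delta$ from then on. So the lemmas of Section 6.1 apply throughout.

**Step 1. Only one class moves.** Let $\sigma$ be the first time after $s$ at which $\xi_+\le\delta^5$, or at which the sum of the opinions of $\Gamma_-$ has changed by $\delta^3n$. By Lemma 5.2, the reservoir stays sorted until $\sigma$, with no contact between classes.

At a time $t\le\sigma$, only trigger vertices can exceed $b_+(t)+\gamma$. Convexity of $(x-b_+(t)-\gamma)_+$ thus gives
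$$b_+(t')\le b_+(t)+3\gamma\qquad(s\le t\le t'\le\sigma).\tag{B.6}$$
So $b_+$ moves by $O(\delta)$ and $b_-$ by $O(\delta^2)$. By conservation, $c=c(s)+O(\delta^2)$. If $\Gamma_-$ is nonempty, it follows that $\xi_-\ge\delta/3$.

By Lemma 6.3(1), the edges from $h_j$ to $F_j$ contribute at least $|F_j|/C$ to the dissipation rate. So (2.1) gives
$$\sigma-s\le Cn/(\mu|F_j|).$$
By Lemmas 6.1 and 6.3, the class $\Gamma_-$ has no contact with upper cells, or with the chains $i\le j$. The lower parts of the chains $i>j$ have at most $C_\delta|F_j|/\Lambda$ edges to $H\cup L'$. So the sum over $\Gamma_-$ changes by at most $C_\delta n/\Lambda$, which is less than $\delta^3n$ for $\Lambda$ large. Hence $\xi_+(\sigma)=\delta^5+o(1)$.

**Step 2. The extremists in the triggers are reached.** Let $s_1$ be the first time after $s$ at which $\xi_+\le\delta/5$. While $\xi_+\ge\delta/10$, only lower parts touch $\Gamma_\pm$, at total rate at most $C_*n^{0.1}$. So the sums over these classes change by $o(n)$ in time $n^{0.85}$, and $\xi_+\ge\delta/10$ throughout $[s_1,s_1+n^{0.85}]$.

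By (B.6), Lemma 6.2 applies with $u=b_+(s_1)+4\gamma$. From then on,
$$\max_{v\in V}x_v\le c(s)+\theta+\delta/4 .\tag{B.7}$$

**Step 3. The pull spreads along chain $j$.** Let $s_2$ be the first time after $s$ at which $\xi_+\le\delta^{3/2}$. Then $\xi_+\le2\delta^{3/2}$ on $[s_2,\sigma]$. The reservoir has at most $C_*n$ outside edges. So $\sigma-s_2\ge1/C_*$, and $c$ moves by $O(\gamma)$ in any time $o(1)$.

Since $f_j\ge0.02$ and chain $j$ does not touch $\Gamma_-$, (B.5) gives $q_{j,g}\ge c-C\gamma$ for all $g$, and $q_{j,1}\ge c+\delta/3000$.

Suppose that $q_{j,g-1}\ge c+\delta/3000$. By (B.5), $q_{j,g}$ rises above $c+\delta/(4\cdot10^6)$, which exceeds $c+3\delta^{3/2}$. The cell is then compatible with all of $\Gamma_+$. A proportion at least $0.49\delta$ of its edges to $L'$ ends in $\Gamma_+$, and these edges add at least $0.45\delta$ to (B.5). So $q_{j,g}$ in turn rises above $c+\delta/3000$, and stays there.

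Each such step takes time $C_*/d$, and there are $O(\log n)$ cells. At time $\sigma$, the last cell therefore has mean at least $c(\sigma)+\delta/3000$.

**Step 4. The merger.** We now consider times in $[\sigma,\sigma+C_*]$. We keep the notation $\Gamma_+$ for the class as it was at time $\sigma$, and put $N=|\Gamma_+|=(\delta/2+O(\delta^2))n$. Let $u=c(\sigma)+\theta+2\delta^5$. As in (B.6), all but $o(n)$ opinions stay below $u$.

The sum of $(c(\sigma)-\gamma-x)_+$ over $V\setminus\Gamma_-$ is $o(n)$ at time $\sigma$, and it can increase only through contacts with $\Gamma_-$. While $c\ge c(\sigma)-4\gamma$, these involve only lower parts, and number at most $C_*n^{0.1}$. So all but $o(n)$ opinions outside $\Gamma_-$ stay above $c(\sigma)-2\gamma$. A drift argument gives
$$c\ge c(\sigma)-3\gamma .\tag{B.8}$$
Thus $\Gamma_-$ has no contact with the rest of the reservoir, and Lemma 5.2 keeps it in place.

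Let $\Phi=\sum_v(x_v-1/2)_+$. This sum is nonincreasing, and $\Phi(\sigma)=N(u-1/2)+O(\delta^6n)$. As long as $\Phi\ge\Phi(\sigma)-\delta^4n$, only $O(\delta^4n)$ members of $\Gamma_+$ are below $0.9$. This is negligible compared with $|\Gamma_+\cap L'|\ge0.49\delta^3n$.

The last cell of chain $j$ has one or two edges to every vertex of $L'$. So it receives a pull of at least $0.4\delta$ from $\Gamma_+$ whenever its mean exceeds $c(\sigma)+\delta^{3/2}$. By (B.8) and (B.5), its other neighbors are above $c(\sigma)-C\gamma$. Its mean therefore stays above $c(\sigma)+2\delta^{3/2}$, and the dissipation rate is at least $\delta^3n/C$. By (2.1), we get $\Phi\le\Phi(\sigma)-\delta^4n$ within time $C_*$.

By (2.1) again, there is a time $\tau$ in the next unit interval at which the dissipation rate is at most $C_*n$. A follower at distance between $\gamma$ and $\theta-\gamma$ from $c$ contributes at least $\gamma^2n^{0.02}/2$ to that rate. So at time $\tau$, all but $o(n)$ followers outside $\Gamma_-$ are within $\gamma$ of $c(\tau)$ or lie in
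$$[c(\tau)+\theta-\gamma,\ u].$$
By (B.8) and the bound on $\Phi$, at most $N-\delta^4n$ of them lie in this interval. Conservation of the sum outside $\Gamma_-$ then gives $c(\tau)\ge c(\sigma)+\delta^4/2$. But this makes the interval empty. A second use of conservation gives
$$c(\tau)=c(\sigma)+\delta/2+O(\delta^2).$$

The proof of (B.8), started at $\tau$, gives $c\ge c(\tau)-3\gamma$ during $[\tau,\tau+1]$. By (B.7), every remaining member of $\Gamma_+$ is compatible with all of $S$ during this interval, with a margin $\delta/5$. By Lemma 4.1 it is captured. By Lemma 5.2, the reservoir is sorted at time $s'=\tau+1$. ∎

### B.11. Proof of Theorem 2.1

Suppose that both $T_+$ and $T_-$ contain a hub. By symmetry, we may assume that the first hub that is not captured lies in $T_+$.

Apply Proposition 6.4 at time $n^{0.8}$. It leaves $\Gamma_+$ empty, with
$$c=\delta/2+O(\delta^2),\qquad \xi_-=\delta+O(\delta^2),\qquad \max_vx_v\le\theta+\delta/4+O(\delta^2).$$

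Now apply its mirror image, with any hub of $T_-$. During the first $n^{0.85}$ units of time of this second stage, all opinions are at most $c_-+\theta-\delta/10$, and those outside the triggers are at most $0.9$. By Lemma 6.2, all opinions are then at most $0.9$.

At the end of the second stage the whole reservoir is within $O(\delta^2)$ of $0$, and
$$\min_vx_v\ge\delta/2-\theta-\delta/4+O(\delta^2)\ge-\theta+\delta/5 .$$
So Proposition 2.3 applies with $\varepsilon=\delta/5$, and there is total consensus.

Averaged over the random graph, total consensus thus has probability at least $1-2(1-\delta/3)^W-o(1)$. The same bound holds for some realization of the graph. The conditions on $\delta$ and $\mu$ do not involve $W$. Letting $W\to\infty$, with $n$ large in terms of $W$, proves the theorem. ∎
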